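\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cost}{\operatorname{cost}}

\title{An Exact Simulation Method for SPDEs\\ with Non-Commutative Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
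We show that finitely many Fourier coefficients of the solution of a semilinear parabolic SPDE with multiplicative trace class noise can be sampled from their exact joint law. The coefficients of the equation are smooth, no commutativity condition is imposed, and the noise has to be non-degenerate only in the sampled coordinates. Suppose that the eigenvalues of the linear part grow like $i^{\rho_A}$. For $\rho_A>1$, which covers systems of stochastic heat equations on an interval, the algorithm has finite expected cost. For $\rho_A\le 1$, we prove that no exact algorithm achieves this. For $\rho_A<1$, the optimal effective order of convergence in total variation is $\rho_A/(1-\rho_A)$. The method uses no iterated stochastic integrals. It rests on an identity which turns two Euler type schemes into computable corrections of arbitrarily high order.
\end{abstract}

\section{Motivation}

A numerical method for the stochastic partial differential equation (SPDE)
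\begin{equation}\label{SPDE}
 \mathrm{d}X_t=\big(AX_t+F(X_t)\big)\dd t+B(X_t)\dd W_t,\quad t\in(0,T],\qquad X_0=\xi,
\end{equation}
usually discretizes time, the state space and the noise, and each discretization leaves a bias. The Milstein scheme of Jentzen and R\"ockner \cite{JR} and its derivative-free version \cite{LR18} reduce the first bias for commutative noise. Von Hallern and R\"o\ss ler \cite{vHR} removed the commutativity condition, using the approximations of iterated integrals from \cite{LR19}. They rate a method by its effective order of convergence, that is, by the decay of the error as a power of the cost. The orders they obtain are at most $1/2$, and they ask how far these can be improved.

Better routines for iterated integrals are available \cite{Wik,KR}, and so are higher order schemes for additive noise \cite{AGK}, but all of them leave an error. Methods which follow a given noise path through finitely many linear functionals are subject to order barriers \cite{DG,MGR}. Such barriers do not apply to \emph{simulation}, where one only has to produce a sample with the right law; see \cite[Section~2.3]{KR} for this distinction.

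In this paper, we determine how well the first $d$ Fourier coefficients of $X_T$ can be simulated, for any fixed $d$. Let the eigenvalues of $-A$ grow like $i^{\rho_A}$. Under the smoothness and non-degeneracy assumptions of Section~\ref{Sec:Frame}, we construct an algorithm whose output has \emph{exactly} the law of these coefficients. We prove for $\vartheta\in(0,1]$ that
\[
 \text{exact simulation with }\E[\cost^\vartheta]<\infty\text{ is possible if and only if }\vartheta<\rho_A .
\]
In particular, all three biases can be removed at finite expected cost precisely if $\rho_A>1$.

Exact simulation of diffusions goes back to Beskos and Roberts \cite{BR} in dimension one. Blanchet and Zhang \cite{BZ} treated multivariate elliptic diffusions, at infinite expected cost. Recently, Blanchet, Jin and Liu \cite{BJL} achieved finite expected cost in the uniformly elliptic case by randomized parametrix expansions. These results concern finite dimensions. For \eqref{SPDE}, the state cannot be stored, the sampled coordinates are not Markovian, and trace class noise is never uniformly elliptic. To our knowledge, no exact sampler for nonlinear SPDEs with multiplicative noise has been available.

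Several of our tools are known. Randomized expansions in the defect of a simple scheme appear in \cite{BK,HTT,AB}, and the randomization of levels appears in \cite{RG}. Bernoulli factories \cite{NP,Huber} were applied to diffusions in \cite{BZ}. We add three steps. The first is an identity, modelled on the familiar comparison of a left and a right parametrix, which makes the difference of two levels of an expansion small pathwise. The second is a random spectral cutoff which applies the generator of \eqref{SPDE} without bias and with finitely many evaluations. The third is a recursion which turns the resulting unbounded weights into coin flips.

Section~\ref{Sec:Sim} presents the algorithm, and Section~\ref{Sec:EOC} contains the upper and lower cost bounds. Examples follow in Section~\ref{Sec:Ex}, concluding remarks in Section~\ref{Sec:Concl} and all proofs in Section~\ref{Sec:Proofs}.

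\section{Exact Simulation of Solutions for SPDEs}\label{Sec:Sim}

\subsection{Framework}\label{Sec:Frame}

Let $H$ and $U$ be separable real Hilbert spaces. Let $W_t=\sum_{j\ge1}\sqrt{\eta_j}\,\tilde e_jW^j_t$ be a $Q$-Wiener process in $U$, with independent scalar Brownian motions $W^j$. We write
\[
 b_0=F,\qquad b_j=\sqrt{\eta_j}\,B(\cdot)\tilde e_j\quad(j\ge1).
\]
Fix $d\in\mathbb N$ and constants $L_0,L_1,\ldots\ge1$. We assume the following.
\begin{description}
\item[(A1)] There is an orthonormal basis $(e_i)_{i\ge1}$ of $H$ with $-Ae_i=\lambda_ie_i$. The sequence $(\lambda_i)$ is non-decreasing, and $L_0^{-1}i^{\rho_A}\le\lambda_i\le L_0i^{\rho_A}$ for some $\rho_A>0$. We set $S_t=e^{At}$ and $H_r=D((-A)^r)$. The projection onto the span of $e_1,\dots,e_N$ is $P_N$. We put $\Pi=P_d$ and identify $\Pi H$ with $\R^d$.
\item[(A2)] Let $\beta\in[0,\frac12)$, $\rho_Q>1$, $\kappa_0=1$ and $\kappa_j=j^{-\rho_Q/2}$ for $j\ge1$. Each $b_j\colon H_\beta\to H_\beta$ is infinitely Fr\'echet differentiable, and for all $j,m\ge0$ and $v\in H_\beta$,
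\[
 \|b_j^{(m)}(v)\|_{L^{(m)}(H_\beta,H)}\le L_m\kappa_j,\qquad
 \|b_j^{(m)}(v)\|_{L^{(m)}(H_\beta,H_\beta)}\le L_m\kappa_j\big(1+\|v\|_{H_\beta}\big).
\]
\item[(A3)] $\sum_{j\ge1}\langle b_j(v),x\rangle_H^2\ge L_0^{-1}\|x\|_H^2$ for all $v\in H_\beta$ and $x\in\Pi H$.
\item[(A4)] The initial value $\xi$ is a deterministic finite linear combination of the $e_i$.
\end{description}
The coefficients are Lipschitz continuous from $H_\beta$ to $H$. Hence \eqref{SPDE} has a unique mild solution in $H_\beta$, and its spectral Galerkin approximations converge in mean square, see \cite{DPZ,JR}. The goal is to sample $\Pi X_T$.

We call $A,T,d,\xi,\beta,\rho_A,\rho_Q$ and the $L_m$ the \emph{data}. The algorithm depends on the data and on an exponent $\vartheta\in(0,1]$ with $\vartheta<\rho_A$. It accesses $F$ and $B$ only by evaluating functionals, and it uses only finitely many orders of derivatives. Fix $\gamma\in(0,\frac14]$ with
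\begin{equation}\label{gamma}
 \beta+\gamma<\tfrac12,\qquad 2\gamma+\vartheta/\rho_A<1 .
\end{equation}
We put $\mu=(\rho_Q-1)/2$, $\|\cdot\|=\|\cdot\|_{H_\beta}$ and $\|\cdot\|_+=\|\cdot\|_{H_{\beta+\gamma}}$.

\subsection{The Reference Schemes and Their Defects}\label{Sec:Ref}

Let $\theta_n=2^{-n}T$, $N_n=2^{an}$ and $h_n=2^{-a'n}T$. The integers $a$ and then $a'$ are chosen so large that
\begin{equation}\label{levels}
 \lambda_{N_n}^{-\gamma}+N_n^{-\mu}+h_n^\gamma+(h_n\lambda_{N_{n+1}})^{1/2}N_{n+1}\le C\theta_n^3\qquad\text{for all }n .
\end{equation}
We only use levels $n\ge n_*$. Here $n_*\geq1$ is so large that $N_{n_*}\ge d$, $P_{N_{n_*}}\xi=\xi$ and $\sum_{j>N_{n_*}}L_0^2\kappa_j^2\le1/(2L_0)$. By (A2) and (A3), the matrices $\sum_{1\le j\le N_n}\Pi b_j(v)\otimes\Pi b_j(v)$ are then uniformly bounded and uniformly positive definite.

The reference scheme of level $n$ takes steps of size $h_n$ up to time $T-\theta_n$. It then takes one long final step, in which only the first $d$ coordinates are driven. Let $\lfloor t\rfloor_n$ be the largest multiple of $h_n$ not exceeding $\min(t,T-\theta_n)$. The scheme is
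\begin{equation}\label{ref}
 \mathrm dZ_t=\big(AZ_t+\bar b^n_0(t)\big)\dd t+\sum_{j\ge1}\bar b^n_j(t)\dd W^j_t,\qquad Z_0=\xi,
\end{equation}
where $\bar b_j^n=0$ for $j>N_n$, and for $0\le j\le N_n$
\[
 \bar b^n_j(t)=\begin{cases}P_{N_n}b_j(P_{N_n}Z_{\lfloor t\rfloor_n}),&t<T-\theta_n,\\ \Pi\, b_j(P_{N_n}Z_{\lfloor t\rfloor_n}),&t\ge T-\theta_n.\end{cases}
\]

For the rest of this subsection, replace $b_j$ by $1_{\{j\le R\}}P_Rb_j$ for some $R\ge N_{n_*}$, so that everything is finite-dimensional. This truncation is removed in the proof of Theorem~\ref{Thm:Density}. The schemes of levels $n$ and $n+1$ are both Markov processes in the state $(Z_t,Z_{\lfloor t\rfloor_n},Z_{\lfloor t\rfloor_{n+1}})$. Denote their transition operators by $\cP^n(s,t)$ and $\cP^{n+1}(s,t)$. The generator of \eqref{SPDE} minus the generator of \eqref{ref} is the \emph{defect}
\begin{equation}\label{defect}
 \cD^n_t\psi=\psi'\big(b_0(Z_t)-\bar b_0^n(t)\big)+\frac12\sum_{j\ge1}\psi''\big(b_j(Z_t)-\bar b^n_j(t),\,b_j(Z_t)+\bar b^n_j(t)\big).
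\end{equation}
The derivatives act on the first component of the state. For a family of operators $\mathcal K(s,t)$, define
\[
 \sX\mathcal K(s,t)=\int_s^t\cP^{n+1}(s,r)\cD_r^{n+1}\mathcal K(r,t)\dd r,\qquad
 \sY\mathcal K(s,t)=\int_s^t\mathcal K(s,r)\cD^n_r\cP^n(r,t)\dd r .
\]
Fix an integer $k\ge1$, to be chosen later. The expansion of order $k$ around level $n$ is $\cA^n=\sum_{i<k}\sY^i\cP^n$. The same expansion around level $n+1$ reads $\cA^{n+1}=\sum_{i<k}\sX^i\cP^{n+1}$.

\begin{prop}[Two-level identity]\label{Prop:Two}
It holds that
\begin{equation}\label{two}
 \cA^{n+1}-\cA^n=\sum_{i=0}^{k-1}\big(\sX^i\sY^k\cP^{n+1}-\sX^k\sY^i\cP^n\big).
\end{equation}
\end{prop}

Every term on the right contains at least $k$ defects, and none contains the unknown transition operator of \eqref{SPDE}. Each defect will contribute a factor $\theta_n^\gamma$, while the cost of a term is a power of $\theta_n^{-1}$ that does not depend on $k$.

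We call the $k$ terms of $\cA^n$ the \emph{base chains} of level $n$, and the $2k$ signed terms in \eqref{two} the \emph{correction chains} of level $n$. A chain has $J<2k$ defects at times $t_1<\dots<t_J$. It follows the scheme of level $n+1$ before a switching time $\tau$, and the scheme of level $n$ afterwards. Here $\tau$ is one of the $t_l$ for a correction chain, and $\tau=0$ for a base chain. Note that the level never increases along a chain.

\subsection{The Sampling Algorithm}\label{Sec:Alg}

We first describe a random evaluation of a chain of level $n$, which makes sense without the truncation $R$. Put $\theta=\theta_n$, $t_{J+1}=T$, $s_l=t_{l+1}-t_l$ and $\varsigma(s)=1+(\theta/s)^\gamma$.

\medskip\noindent\emph{Step 1: marks.} For $l=J,\dots,1$, draw $t_l$ from the density $\nu(\cdot\,|\,t_{l+1})$ of the equal mixture of three laws. These are the uniform law on $[0,T]$, the uniform law on $[T-\theta,T]$, and the law of $t_{l+1}-\theta\mathsf u^{1/(1-2\gamma)}$ with $\mathsf u$ uniform on $[0,1]$. Unless $0<t_1<\dots<t_J<T$, all weights below are set to zero. Then draw independently indices $j_l$ with probabilities
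\[
 \pi_0=\tfrac12,\qquad\pi_j=\tfrac12\big(j^{-\mu}-(j+1)^{-\mu}\big)\quad(j\ge1),
\]
and cutoffs $I_l,I_l'\in\mathbb N_0$ with $\Prob(I_l\ge i)=\Prob(I'_l\ge i)=e^{-\lambda_is_l/2}$ for $i\ge1$. The point of this choice is that
\begin{equation}\label{cutoff}
 \E\big[S_{s_l/2}P_{I_l}\,\big|\,s_l\big]=S_{s_l}.
\end{equation}

\noindent\emph{Step 2: the perturbed path.} A defect of level $n'\in\{n,n+1\}$ at time $t_l$ is called \emph{early} if $t_l<T-\theta_{n'}$, and \emph{late} otherwise. Let $\alpha_l=\theta^2\varsigma(s_{l-1})\varsigma(s_l)$ for an early defect, with the convention $\varsigma(s_0)=1$. Let $\alpha_l=\theta^\gamma$ for a late one. With $j=j_l$ and $N=N_{n'}$, define
\[
 g_l=\frac{\kappa_j}{\pi_j\alpha_l}\big(b_j(Z_{t_l-})-\bar b_j^{n'}(t_l)\big),\qquad
 g_l'=\frac1{2\kappa_j}\big(b_j(Z_{t_l-})+\bar b^{n'}_j(t_l)\big).
\]
The path $Z^\epsilon$ follows the schemes of the chain, with two additions for each defect. They involve real parameters $\epsilon_l,\epsilon_l'$, where $\epsilon_l'$ and $g_l'$ are omitted if $j_l=0$. At time $t_l$ we add $P_N(\epsilon_lg_l+\epsilon_l'g_l')$. If $l<J$, then at time $t_{l+1}$, before the next defect is evaluated, we add the \emph{deferred vector}
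\[
 S_{s_l/2}(1-P_N)\big(\epsilon_lP_{I_l}g_l+\epsilon_l'P_{I_l'}g_l'\big).
\]
The vectors $g_l,g'_l$ are evaluated along the perturbed path. Only mixed derivatives at $\epsilon=0$ are needed, and they are computed by the chain rule. We write $Z$ for the unperturbed path.

Let $t_*=\min\{\max(\tau,T-\theta_n),\,T-\theta_{n+1}\}$. Early defects occur up to $t_*$ and late ones from $t_*$ on. After $t_*$, the scheme in force is in its final step. The \emph{nodes} are the multiples of $h_{n+1}$ in $[0,t_*]$, the times of the early defects, and $t_*$. Between consecutive nodes $t<t'$, we need the integrals $\int_t^{t'}e^{-\lambda_i(t'-s)}\dd W^j_s$ for $i,j\le N_{n+1}$. Their covariance is explicit, and we generate them as a linear image of a standard normal vector $\zeta$ of dimension $N_{n+1}^2$.

The late defects cut $[t_*,T]$ into at most $2k$ intervals. On each of them, the noise increment is a $d$-dimensional Gaussian vector. We generate it by applying the Cholesky factor of its covariance to a standard normal vector, and we collect these normal vectors in $\chi$. Thus
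\[
 \Pi Z_T=m+\sqrt\theta\,\Gamma\chi ,
\]
where the vector $m$ and the matrix $\Gamma$ are known at time $t_*$.

\medskip\noindent\emph{Step 3: the density estimator.} Let $\partial_\epsilon$ denote the mixed derivative at $\epsilon=0$ which is of first order in every parameter. The chain rule defines coefficients $w_{\mathbf a}(\chi)$, independent of $\phi\in C_c^\infty(\R^d)$, by
\begin{equation}\label{wa}
 \pm\prod_{l=1}^J\frac{\alpha_l}{\nu(t_l|t_{l+1})}\;\partial_\epsilon\phi(\Pi Z^\epsilon_T)=\sum_{|\mathbf a|\le2J}w_{\mathbf a}(\chi)\,\theta^{|\mathbf a|/2}\,\partial^{\mathbf a}\phi(\Pi Z_T).
\end{equation}
The sign is that of the chain. Let $v_1,\dots,v_d$ be the columns of $\Gamma^+=\Gamma^*(\Gamma\Gamma^*)^{-1}$. Put $\mathsf d_iu=\langle v_i,\chi\rangle u-\partial_{v_i}u$ and $w=\sum_{\mathbf a}\mathsf d^{\mathbf a}w_{\mathbf a}$. With $\varphi$ the density of $N(m,\theta\Gamma\Gamma^*)$, we define
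\[
 \cH(z)=\varphi(z)\,w\Big(\chi+\Gamma^+\big(\theta^{-1/2}(z-m)-\Gamma\chi\big)\Big),\qquad z\in\R^d .
\]

\begin{thm}[Representation of the density]\label{Thm:Density}
Assume (A1)--(A4). Then $\Pi X_T$ has a density $f$. For every $n\ge n_*$ and almost every $z$, the value $f(z)$ is the sum of $\E[\cH(z)]$ over the base chains of level $n$ and the correction chains of all levels $n'\ge n$.
\end{thm}

We let the base level grow with $z$ by setting $n(z)=n_0+\lceil\eta|z|^2\rceil$. Let $f^\pm(z)$ be the sum of $\E[\cH(z)^\pm]$ over the base chains of level $n(z)$ and the correction chains of all levels $n'\ge n(z)$. A \emph{$p$-coin} is a Bernoulli variable with mean $p$.

\begin{prop}\label{Prop:Coin}
The parameters $\eta,k,n_0$ can be chosen such that the following holds, with constants $C_*,c_*>0$ and an explicit function $0<\sB(z)\le C_*e^{-c_*|z|^2}$. For every $z$, one has $2f^-(z)\le f^+(z)\le\sB(z)$, and an $(f^+(z)-f^-(z))/\sB(z)$-coin can be generated in finite time.
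\end{prop}

\noindent\textbf{Algorithm.} Repeat the following until a point is returned.
\begin{enumerate}
\item Draw $z$ from the Gaussian density proportional to $e^{-c_*|z|^2}$.
\item With probability $\sB(z)/(C_*e^{-c_*|z|^2})$, flip the coin of Proposition~\ref{Prop:Coin}. If it shows $1$, return $z$.
\end{enumerate}

\begin{thm}[Exactness]\label{Thm:Exact}
Assume (A1)--(A4). The algorithm terminates almost surely, and its output has the law of $\Pi X_T$.
\end{thm}

The proofs of these results are given in Section~\ref{Sec:Proofs}.

\section{The Effective Order of Convergence -- Optimal Bounds}\label{Sec:EOC}

\subsection{The Cost Model}

We use the real number model of \cite{LR18,vHR}. Arithmetic operations, comparisons, elementary functions, access to an eigenvalue $\lambda_i$, and uniform or normal random numbers have unit cost. Information on $F$ and $B$ is obtained through the scalar functionals
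\begin{equation}\label{oracle}
 \big\langle b_j^{(m)}(v)(u_1,\dots,u_m),e_i\big\rangle_H ,
\end{equation}
where $v,u_1,\dots,u_m$ are finite linear combinations of basis vectors. In \cite{vHR}, such functionals occur with $m\le1$ and have constant cost. Our upper bound holds even if an evaluation is charged with the number of stored coefficients of its arguments. Our lower bound counts only the number of evaluations.

\subsection{Upper and Lower Bounds}

\begin{thm}[Cost of the algorithm]\label{Thm:Cost}
Assume (A1)--(A4), and let $\vartheta\in(0,1]$ with $\vartheta<\rho_A$. The algorithm satisfies $\E[\cost^\vartheta]\le C$, where $C$ depends only on the data and $\vartheta$. In particular, if $\rho_A>1$, then $\Pi X_T$ can be simulated exactly at finite expected cost.
\end{thm}

\begin{thm}[Lower bound]\label{Thm:Lower}
Let $A$ satisfy (A1) with $\rho_A\le1$, and fix $T,d,\beta,\rho_Q$. There is a family of equations satisfying (A1)--(A4) with common data, and a member of this family, such that the following holds.
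\begin{enumerate}
\item[(a)] An algorithm which is exact for the whole family has $\E[\cost^\vartheta]=\infty$ on this member, for every $\vartheta\in[\rho_A,1]$.
\item[(b)] Let $\rho_A<1$ and let $\varepsilon>0$ be small. An algorithm whose output is within total variation distance $\varepsilon$ of $\Pi X_T$ for the whole family has expected cost at least $c\,\varepsilon^{1-1/\rho_A}$ on this member.
\end{enumerate}
\end{thm}

Suppose that $\rho_A\le1$ and that we abort the algorithm once its cost reaches $M$. By Theorem~\ref{Thm:Cost}, the total variation error is at most $CM^{-\vartheta}$ and the expected cost is $\bar c\le CM^{1-\vartheta}$. Letting $\vartheta$ approach $\rho_A$ and using Theorem~\ref{Thm:Lower}, we obtain Table~\ref{Tab}. There, the optimal effective order is the supremum of all $r$ for which the error $\mathcal O(\bar c^{\,-r})$ is attainable at expected cost $\bar c$.

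\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
Condition & Exact at finite expected cost & Optimal effective order\\ \hline\hline
$\rho_A>1$ & possible & $\infty$\\ \hline
$\rho_A=1$ & impossible & $\infty$\\ \hline
$\rho_A<1$ & impossible & $\rho_A/(1-\rho_A)$\\ \hline
\end{tabular}
\caption{Simulation of $\Pi X_T$ under (A1)--(A4), with the error measured in total variation.}\label{Tab}
\end{table}

In contrast to the orders in \cite{vHR}, these values do not depend on the decay of the noise or on the temporal regularity of the solution. The two settings differ in scope. The bounds in \cite{vHR} concern the mean-square error of the whole solution, and they need neither (A3) nor higher derivatives.

\section{Examples}\label{Sec:Ex}

\subsection{Example 1}

Let $H=U=L^2((0,1);\R^r)$, let $A$ be the Dirichlet Laplacian, so that $\rho_A=2$, and let $\tilde e_j=e_j$ be the sine basis. Assume $0<\eta_j\le Cj^{-\rho}$ with $\rho>2$. Consider the system
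\[
 \mathrm dX_t=\big(\partial_x^2X_t+\mathsf f(X_t)\big)\dd t+\sigma(X_t)\dd W_t .
\]
Here $\mathsf f\colon\R^r\to\R^r$ and $\sigma\colon\R^r\to\R^{r\times r}$ are smooth and bounded together with all derivatives, $\mathsf f(0)=0$, and $\sigma+\sigma^\top$ is uniformly positive definite.

Choose $\beta\in(\frac14,\frac12)$ with $\rho_Q:=\rho-4\beta>1$. Then $H_\beta$ consists of the functions in the Sobolev space $W^{2\beta,2}$ that vanish at the boundary. This Sobolev space is a Banach algebra of continuous functions, and composition with a Lipschitz function has linear growth in its norm. Together with $\|e_j\|\le Cj^{2\beta}$, this gives (A2). For $x\in\Pi H$ with $\|x\|_H=1$,
\[
 \sum_{j\ge1}\langle b_j(v),x\rangle_H^2\ge\Big(\min_{j\le d}\eta_j\Big)\|\Pi\sigma(v)^\top x\|_H^2\ge\Big(\min_{j\le d}\eta_j\Big)\langle\sigma(v)^\top x,x\rangle_H^2\ge c ,
\]
which is (A3). So for $\xi$ as in (A4) and every $d$, exact simulation is possible at finite expected cost. The choice $r=2$, $\sigma(y)=\operatorname{diag}(1,2+\sin y_1)$ gives non-commutative noise.

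\subsection{Example 2}

Let $A$ be the Dirichlet Laplacian on $(0,1)^D$, so that $\rho_A=2/D$. Let $\beta=0$, and let $F\colon H\to H$ be smooth and bounded together with all derivatives. The non-commuting fields $b_j(v)=\kappa_j\big(e_j+\frac12\sin(\langle v,e_j\rangle_H)\,e_{j+1}\big)$ satisfy (A2) and (A3). The algorithm is exact for every $D$, and its expected cost is finite for $D=1$. Its aborted version attains every effective order for $D=2$, and every order below $2/(D-2)$ for $D\ge3$.

\section{Conclusion}\label{Sec:Concl}

Finitely many Fourier coefficients of an SPDE with smooth non-commutative noise can be simulated without any discretization error. Whether this is possible at finite expected cost is decided by the growth of the eigenvalues of $A$ alone. When it is not possible, the same growth determines the optimal effective order.

These are results on complexity. The constants in the algorithm are large, and we make no claim about its speed in practice. The number $d$ is fixed, and the dependence of the cost on $d$ is not analyzed. As in \cite{vHR}, the functionals \eqref{oracle} are assumed to be available exactly. Space-time white noise and noise that degenerates in the sampled coordinates are not covered.

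\section{Proofs}\label{Sec:Proofs}

The constants $C,c,q$ may change from line to line. They may depend on the data, on $\vartheta$, on $k$ and on auxiliary exponents, but never on $n$, $z$, $R$ or the marks. Numbered constants $c_0,c_1,\dots$ do not depend on $k$ either. For a chain of level $n$, we write $\theta=\theta_n$, $h=h_n$ and $N'=N_{n+1}$. All estimates hold both with and without the truncation $R$.

\begin{proof}[Proof of Proposition~\ref{Prop:Two}]
Between multiples of $h_{n+1}$, both schemes are linear equations with frozen coefficients. At these multiples, both update the last two components of the state in the same way. The transition operators and the defects preserve the class of smooth functions with polynomially bounded derivatives. The generator of level $n+1$ minus that of level $n$ is $\cD^n-\cD^{n+1}$. Differentiating $r\mapsto\cP^{n+1}(s,r)\cP^n(r,t)$ therefore gives $\cP^{n+1}-\cP^n=\sY\cP^{n+1}-\sX\cP^n$, that is,
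\[
 (1-\sX)\cP^n=(1-\sY)\cP^{n+1}.
\]
By Fubini's theorem, $\sX$ and $\sY$ commute. Applying $\sum_{i,i'<k}\sX^i\sY^{i'}$ to both sides yields $(1-\sX^k)\cA^n=(1-\sY^k)\cA^{n+1}$, which is \eqref{two}.
\end{proof}

\subsection{Estimates for the Weights}

Fix a chain and its marks. For a non-empty set $E$ of parameters, let $Z^E$ be the corresponding mixed derivative of $Z^\epsilon$ at $\epsilon=0$, and let $Z^\emptyset=Z$. Between the $l$-th and the $(l+1)$-th defect we use the norm $|u|_t=\|(1-(t-t_l)A)^\gamma u\|$. The spectral representation gives $\|u\|\le|u|_t\le C\|u\|_+$ and $|S_{t'-t}u|_{t'}\le|u|_t$, as well as
\begin{equation}\label{spectral}
\begin{gathered}
 \|(1-P_N)u\|\le(\lambda_N(t-t_l))^{-\gamma}|u|_t,\\
 |S_{s_l/2}(1-P_N)u|_{t_{l+1}}\le C\min\{1,(\lambda_Ns_l)^{-\gamma}\}\|u\| .
\end{gathered}
\end{equation}
For a node $t$, let $\cN_t$ be the maximum of $1$ and of the following quantities. They are taken at all nodes $t'\le t$, both before and after a perturbation at $t'$:
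\begin{itemize}
\item $\|Z_{t'}\|_+$, and $\theta^{-\gamma}\|Z_{t'}-Z_{T-\theta}\|$ if $t'\ge T-\theta$;
\item $|\zeta|/N'$ for every normal vector $\zeta$ used so far;
\item $|Z^E_{t'}|_{t'}^{1/(3|E|)}$ for $E\ne\emptyset$, and the same expression for the derivatives of a deferred vector that has been computed at $t_l\le t$, measured in $|\cdot|_{t_{l+1}}$.
\end{itemize}
The algorithm can compute $\cN_t$. This quantity is non-decreasing in $t$, and $\cN_0\le C$.

\begin{lma}\label{Lem:Env}
\begin{enumerate}
\item[(i)] For consecutive nodes $t<t'$ with normal vector $\zeta$, it holds that $\cN_{t'}\le C(1+|\zeta|/N')\,\cN_t$.
\item[(ii)] For all $p\ge1$, $\varepsilon>0$, every node $t$ and every history up to $t$, it holds that $\E[\cN_{t_*}^p\,|\,\cF_t]\le C\theta^{-\varepsilon}\cN_t^p$.
\end{enumerate}
\end{lma}

\begin{proof}
By the chain rule and (A2), for either level,
\begin{equation}\label{faa}
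 \|\partial_E\bar b_j(r)\|_H\le C\kappa_j\sum_{\{E_1,\dots,E_m\}}\ \prod_{i=1}^m\big\|Z^{E_i}_{\lfloor r\rfloor}\big\| .
\end{equation}
The sum runs over the partitions of $E$ and equals $1$ for $E=\emptyset$. Each Gaussian integral with respect to $W^j$ on $[t,t']$ is bounded by $\sqrt h$ times the norm of the corresponding block of $\zeta$. We use $\sum_j\kappa_j^2<\infty$, $\|P_{N'}u\|_+\le C\lambda_{N'}^{1/2}\|u\|_H$ and \eqref{levels}. Before any perturbation at $t'$, this gives
\begin{equation}\label{step}
 \|Z^E_{t'}-S_{t'-t}Z^E_t\|_+\le C\theta^3(1+|\zeta|/N')\,\cN_t^{3|E|}.
\end{equation}
Together with $\|(S_{t'-t}-1)Z_t\|\le h^\gamma\cN_t$, this proves (i) for the evolution between nodes. Adding a deferred vector increases $\cN$ by at most a constant factor. It remains to show the same for an early defect.

Let this defect occur at $t_l$ and have level $n'$. Put $N=N_{n'}$, $j=j_l$ and $y=P_NZ^\epsilon_{\lfloor t_l\rfloor_{n'}}$. Let $\cN$ be the value just before the defect, and let $E$ be a possibly empty set of earlier parameters. We claim that
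\begin{equation}\label{close}
 \|\partial_E(Z^\epsilon_{t_l-}-y)\|\le C\theta^2\varsigma(s_{l-1})\,\cN^{3|E|+1}.
\end{equation}
The component in the range of $1-P_N$ is bounded by $\lambda_N^{-\gamma}\cN$ if $E=\emptyset$, and by $(\lambda_Ns_{l-1})^{-\gamma}\cN^{3|E|}$ otherwise. For the component in the range of $P_N$ there are two cases. If $E\ne\emptyset$ and $s_{l-1}\le h$, it is at most $2(h/s_{l-1})^\gamma\cN^{3|E|}$. Otherwise it is a sum of boundedly many increments between nodes, none of which contains a perturbation in the range of $P_N$. These increments are controlled by \eqref{step} and $\|(S_r-1)P_Nu\|\le h\lambda_N\|u\|$ for $r\le h$. In all cases, \eqref{levels} gives \eqref{close}.

Now we bound the new directions. Note that $\kappa_j^2/\pi_j\le C(1+j)^{-\mu}$. By (A2), both $\|\partial_Eb_j(Z^\epsilon_{t_l-})\|$ and $\|\partial_E\bar b_j\|$ are at most $C\kappa_j\cN^{3|E|+1}$. Hence $\|\partial_Eg_l'\|\le C\cN^{3|E|+1}$. If $j>N$, the same bound holds for $g_l$, since $j^{-\mu}\le C\theta^3\le C\alpha_l$.

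If $j\le N$, then $P_N(b_j(Z^\epsilon_{t_l-})-\bar b_j)=P_N(b_j(Z^\epsilon_{t_l-})-b_j(y))$. Write $b_j(u)-b_j(y)=\int_0^1b_j'(y+r(u-y))(u-y)\dd r$ and differentiate. Each resulting term contains exactly one factor of the form \eqref{close}. Therefore $\|\partial_EP_Ng_l\|\le C\cN^{3|E|+2}$. The deferred part of $g_l$ gains the factor $(\lambda_Ns_l)^{-\gamma}\le C\alpha_l$ from \eqref{spectral}, and so it obeys the same bound. A new derivative has order $|E|+1$, and $3|E|+2\le3(|E|+1)$. This proves (i).

For (ii), let $t'>t$ be a node not later than the next defect, and consider the values before any perturbation at $t'$. We have
\[
 Z^E_{t'}=S_{t'-t}Z^E_t+\int_t^{t'}S_{t'-r}\partial_E\bar b_0(r)\dd r+\sum_{j\ge1}\int_t^{t'}S_{t'-r}\partial_E\bar b_j(r)\dd W_r^j .
\]
Let $[\cdot]_p$ denote the conditional $L^p$-norm given $\cF_t$, with $p\ge2$. The Burkholder--Davis--Gundy inequality and \eqref{faa} give
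\[
 \big[|Z^E_{t'}|_{t'}\big]_p^2\le C\cN_t^{6|E|}+C\int_t^{t'}(t'-r)^{-2(\beta+\gamma)}\sum_{\{E_1,\dots,E_m\}}\Big[\prod_{i}\|Z^{E_i}_{\lfloor r\rfloor}\|\Big]_p^2\dd r
\]
for $E\ne\emptyset$. The kernel is integrable by \eqref{gamma}. The trivial partition gives a linear term, and all other partitions involve smaller sets. Induction on $|E|$, H\"older's inequality and the singular Gronwall lemma thus yield $[|Z^E_{t'}|_{t'}]_p\le C\cN_t^{3|E|}$ for all $p$.

For $E=\emptyset$, the same formula gives $[\|Z_{t'}\|_+]_p\le C\cN_t$. It also gives $[\|Z_{t'}-Z_{T-\theta}\|]_p\le C\theta^\gamma\cN_t$ for $t'\ge T-\theta$. Indeed, $\|(S_r-1)u\|\le r^\gamma\|u\|_+$, and integrals over a time of length at most $\theta$ contribute $C\theta^{1/2-\beta}\le C\theta^\gamma$.

So each of the at most $C/h$ quantities that enter $\cN$ up to the next defect has conditional $p$-th moment at most $C\cN_t^p$. A defect multiplies $\cN$ by at most $C$. Iterating over at most $2k$ intervals, we obtain $\E[\cN_{t_*}^p|\cF_t]\le Ch^{-2k}\cN_t^p$ for every $p\ge2$. Applying this with a much larger exponent and using Jensen's inequality proves (ii).
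\end{proof}

\begin{lma}\label{Lem:Weight}
For a chain with $J$ defects, it holds that $|w(\chi)|\le C\theta^{\gamma J}\cN_{t_*}^q(1+|\chi|)^q$. Moreover, for every $p\ge2$,
\begin{equation}\label{Hbound}
 |\cH(z)|\le C\theta^{\gamma J-d/2}\,\cN_{t_*}^q(1+|\chi|)^q\,\big(\theta^{d/2}\varphi(z)\big)^{1-1/p}.
\end{equation}
\end{lma}

\begin{proof}
Substitute $\epsilon=\sqrt\theta\,\tilde\epsilon$. Let $\cS$ be the class of smooth functions of $(\tilde\epsilon,\chi)$ with the following property. Every partial derivative at $\tilde\epsilon=0$ which has order at most one in each component of $\tilde\epsilon$ is bounded by $C\cN_{t_*}^q(1+|\chi|)^q$. Here $C$ and $q$ may depend on the order of the derivative, and vectors are measured in $\|\cdot\|$. The class $\cS$ is stable under sums, products and composition with $b_j/\kappa_j$.

Put $\bar y=Z_{T-\theta}$. We claim that at $t_*$, at all late defects and at $T$,
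\begin{equation}\label{window}
 Z^\epsilon_t-\bar y\in\theta^\gamma\cS,\qquad \Pi\big(Z^\epsilon_t-S_{t-t_*}Z_{t_*}\big)\in\sqrt\theta\,\cS .
\end{equation}
At $t_*$, this follows from the definition of $\cN_{t_*}$, since every derivative in $\tilde\epsilon$ carries a factor $\sqrt\theta$. For the same reason, a deferred vector of an early defect lies in $\sqrt\theta\,\cS$. Likewise, each frozen argument $y=P_{N_{n'}}Z^\epsilon_{T-\theta_{n'}}$ that is used after $t_*$ satisfies $y-\bar y\in\theta^\gamma\cS$.

Between defects, the semigroup preserves \eqref{window}, because $\|(S_r-1)\bar y\|\le\theta^\gamma\cN_{t_*}$ for $r\le\theta$. The covariance of a noise increment, divided by the length of its interval, is uniformly positive definite and belongs to $\cS$. Its Cholesky factor is therefore in $\cS$, and the drift and noise increments lie in $\sqrt\theta\,\cS$.

At a late defect, we have $g_l'\in\cS$ and $g_l\in\theta^{-\gamma}\cS$. We also have $\Pi g_l\in\cS$. For $j_l\le N_{n'}$ this follows from $Z^\epsilon_{t_l-}-y\in\theta^\gamma\cS$, and for $j_l>N_{n'}$ it follows from $j_l^{-\mu}\le C\theta^3$. So the perturbations lie in $\theta^{1/2-\gamma}\cS\subset\theta^\gamma\cS$, and their projections under $\Pi$ lie in $\sqrt\theta\,\cS$. This proves \eqref{window} by induction.

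By \eqref{window} and the chain rule, $\partial_{\tilde\epsilon}\phi(\Pi Z_T^\epsilon)$ is a combination of the terms $\theta^{|\mathbf a|/2}\partial^{\mathbf a}\phi(\Pi Z_T)$ with coefficients in $\cS$. Returning from $\tilde\epsilon$ to $\epsilon$ costs a factor of at most $C\theta^{-J}$. Let $\mathsf w=1+\theta^{-1}1_{[T-\theta,T]}$. Distinguishing $s_l\ge\theta$ from $s_l<\theta$, we see that $\nu(t_l|t_{l+1})\ge c\,\mathsf w(t_l)\varsigma(s_l)^2$. Furthermore, $\alpha_l/\theta\le C\theta^\gamma\,\mathsf w(t_l)\varsigma(s_{l-1})\varsigma(s_l)$ for both early and late defects. Hence
\[
 \theta^{-J}\prod_{l=1}^J\frac{\alpha_l}{\nu(t_l|t_{l+1})}\le C\theta^{\gamma J},
\]
and so $w_{\mathbf a}\in\theta^{\gamma J}\cS$.

Since $T-t_*\in[\theta/2,\theta]$, the eigenvalues of $\Gamma\Gamma^*$ lie in an interval $[c_0,1/c_0]$. So $\Gamma^+$ is bounded, and the estimate for $w$ follows. In $\cH(z)$, the argument of $w$ is bounded by $C(|\chi|+\theta^{-1/2}|z-m|)$. Finally,
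\begin{equation}\label{gauss}
 \theta^{d/2}\varphi(z)\le C\exp\big(-c_0|z-m|^2/(2\theta)\big),
\end{equation}
so every power of $1+\theta^{-1/2}|z-m|$ is bounded by $C(\theta^{d/2}\varphi(z))^{-1/p}$. This gives \eqref{Hbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Density}]
Let $\phi\in C_c^\infty(\R^d)$, and consider first the truncated equation with solution $X^R$. We claim that a chain, applied to $\phi\circ\Pi$ and started in $\xi$, has the value $\E[w(\chi)\phi(\Pi Z_T)]$.

By \eqref{defect}, the $l$-th defect applied to $\psi$ is $\alpha_l$ times the mean over $j_l$ of the mixed derivative of $\psi(u+\epsilon_lg_l+\epsilon_l'g_l')$ at zero. By the Markov property, the chain is therefore the expectation of the left-hand side of \eqref{wa}, for the path in which $\epsilon_lg_l+\epsilon_l'g_l'$ is added in full at time $t_l$. Differentiation under the expectation is justified by the polynomial bounds in finite dimensions.

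Levels never increase along a chain. So the part of this perturbation in the range of $1-P_N$ never enters the coefficients of the schemes. It only decays under the semigroup until $t_{l+1}$, where it may be added with the factor $S_{s_l}$. For $l=J$, it is annihilated by $\Pi$. The mixed derivative is linear in each of the vector fields $g_l$ and $g_l'$. By \eqref{cutoff}, the independent cutoffs hence leave the expectation unchanged. Finally, Gaussian integration by parts in $\chi$ turns the right-hand side of \eqref{wa} into $w(\chi)\phi(\Pi Z_T)$ in expectation, since $\Gamma v_i$ is the $i$-th unit vector. This proves the claim.

By Lemmas~\ref{Lem:Env} and~\ref{Lem:Weight}, $\E[w^2]^{1/2}\le C\theta^{\gamma/2}$ for every chain with $J\ge1$, uniformly in $R$. For fixed $R$ and large $n$, scheme \eqref{ref} is an exponential Euler scheme for $X^R$ on $[0,T-\theta_n]$, followed by a step whose length tends to zero. So it converges in mean square, and $\cA^n(\phi\circ\Pi)\to\E\phi(\Pi X^R_T)$ as $n\to\infty$. By Proposition~\ref{Prop:Two},
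\[
 \E\phi(\Pi X_T^R)=\sum\E\big[w(\chi)\phi(\Pi Z_T)\big],
\]
summed over the base chains of level $n$ and the correction chains of levels $n'\ge n$.

Now let $R\to\infty$. The left-hand side converges to $\E\phi(\Pi X_T)$. In each chain, the truncation has no effect once $R$ exceeds $N'$ and all indices and cutoffs. The $L^2$-bound for $w$ lets us pass to the limit in each term and in the sum.

In the definition of $\cH(z)$, the argument of $w$ has the conditional law of $\chi$ given $m+\sqrt\theta\,\Gamma\chi=z$. Therefore $\E[w\,\phi(\Pi Z_T)]=\int\phi(z)\E[\cH(z)]\dd z$ and $\int\E|\cH(z)|\dd z=\E|w|$. So the series converges in $L^1(\R^d)$, and the theorem follows.
\end{proof}

\subsection{From Weights to Coins}

We use the following result of Huber \cite{Huber}. Let $\Delta>1$ and $\varepsilon\in(0,1)$ be known, and suppose that $\Delta p\le1-\varepsilon$. Then a $\Delta p$-coin can be generated from independent $p$-coins with at most $9.5\,\Delta/\varepsilon$ flips on average. The additional work per flip is bounded.

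\begin{lma}\label{Lem:Sub}
Given $p_1$-coins and $p_2$-coins with $p_2\le p_1/2$, a $(p_1-p_2)$-coin can be generated with at most $229$ flips on average.
\end{lma}

\begin{proof}
We may assume $p_1>0$. We use the two-coin procedure of \cite{GLR}. Repeatedly choose one of the two coins at random and flip it, until a $1$ appears, and report whether this came from the second coin. This is an $r$-coin with $r=p_2/(p_1+p_2)\le\frac13$, and it takes $2/(p_1+p_2)$ flips on average. Huber's result gives a $2r$-coin from at most $57$ $r$-coins on average. Since $p_2/p_1=\sum_{i\ge1}2^{-i}(2r)^i$, we get a $p_2/p_1$-coin from two $2r$-coins on average.

Now flip a $p_1$-coin. If it shows $0$, return $0$. Otherwise return the negation of a $p_2/p_1$-coin. The mean number of flips is at most $1+228\,p_1/(p_1+p_2)$.
\end{proof}

The weights $\cH(z)$ are unbounded, so they cannot serve directly as acceptance probabilities. The next lemma exploits that they are built up step by step.

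\begin{lma}\label{Lem:Rec}
Let $\zeta_1,\dots,\zeta_L$ be independent standard normal vectors of dimensions $D_1,\dots,D_L$, with $L\ge2$. Let $V_l$ be a function of $\zeta_1,\dots,\zeta_l$, with $0<V_0\le V_1\le\dots\le V_L$. Let $G$ be a function of $\zeta_1,\dots,\zeta_L$ with $0\le G\le V_L$. Suppose that for some $\Lambda\ge L$, and for all $l$ and all arguments,
\[
 V_l\le\Lambda e^{|\zeta_l|^2/(4D_l)}V_{l-1},\qquad \E[V_L^2\,|\,\zeta_1,\dots,\zeta_l]\le\Lambda^2V_l^2 .
\]
Then an $\E[G]/(2\Lambda V_0)$-coin can be generated with at most $C\Lambda^6$ passes on average, where $C$ is absolute. A pass consists of drawing at most $L$ vectors and evaluating $V_1,\dots,V_L$ and $G$ at most once.
\end{lma}

\begin{proof}
Draw $\zeta_l$ from the mixture of $N(0,I)$ and $N(0,(1+1/D_l)I)$ with weights $1-1/L$ and $1/L$. The likelihood ratio $r_l$ of $N(0,I)$ with respect to this mixture satisfies
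\[
 r_l\le\min\big\{(1-1/L)^{-1},\,2Le^{-|\zeta_l|^2/(4D_l)}\big\}.
\]
Put $\tilde V_l=V_lr_1\cdots r_l$ and $\tilde G=Gr_1\cdots r_L$. Then $\tilde V_l\le2\Lambda^2\tilde V_{l-1}$, and every partial product of the $r_l$ is at most $4$.

For a prefix $x=(\zeta_1,\dots,\zeta_l)$, let $p(x)=\E[G|x]/(2\Lambda V(x))$, so that $p(x)\le\frac12$. We construct a $p(x)$-coin by backward induction on $l$. For $l=L$, the number $p(x)$ is explicit. For $l<L$, let $\Theta=304\Lambda^4$ and $\Delta=2\Lambda^2\Theta$. Extend $x$ under the mixture law until a prefix $x'$ with $\tilde V(x')>\Theta\tilde V(x)$ is reached, or until the end.
\begin{itemize}
\item If such an $x'$ is reached, flip a $\tilde V(x')/(\Delta\tilde V(x))$-coin. If it shows $1$, return a $p(x')$-coin, and otherwise return $0$.
\item If not, return a $\tilde G/(2\Lambda\Delta\tilde V(x))$-coin.
\end{itemize}
Both explicit probabilities are at most one. By the tower property, the result is a $p(x)/\Delta$-coin. Huber's result turns it into a $p(x)$-coin with at most $19\Delta$ repetitions on average.

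By Chebyshev's inequality and a change of measure, a prefix $x'$ is reached with probability at most $4\Lambda^2/\Theta^2$. So the mean number of recursive calls is at most $19\Delta\cdot4\Lambda^2/\Theta^2=\frac12$. By induction, the mean number of passes is at most $38\Delta$. The empty prefix gives the claim.
\end{proof}

We split a run of the algorithm into passes and single remaining operations. Its \emph{$\vartheta$-cost} is the sum of the $\vartheta$-th powers of their costs. Since $\vartheta\le1$, this dominates $\cost^\vartheta$. It is additive, so Wald's identity applies to it.

\begin{lma}\label{Lem:Chain}
There are $c_1,c_2>0$ with the following property. For every chain of level $n$ with $J$ defects and every $z$, there is an explicit number $\sB_{\rm ch}$ such that $\E[\cH(z)^\pm]/\sB_{\rm ch}$-coins can be generated. Their mean $\vartheta$-cost $K_{\rm ch}$ satisfies
\[
 \sB_{\rm ch}(1+K_{\rm ch})\le C\theta^{\gamma J-c_1}e^{-c_2|z|^2}.
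\]
For fixed $J$ and $z$, the numbers $\sB_{\rm ch}$ form a geometric sequence in $n$.
\end{lma}

\begin{proof}
Draw the marks and condition on them. The process $Y_t=\Pi S_{T-t}Z_t$ has bounded drift and bounded diffusion coefficients, and $|m-Y_{t_*}|\le C\theta$. Let $\delta>0$. By \eqref{Hbound} with $p=2$ and \eqref{gauss},
\[
 |\cH(z)|\le C\theta^{\gamma J-d/2}\cN_{t_*}^q(1+|\chi|)^q\exp\big(-c_0|z-Y_{t_*}|^2/(8\theta)\big).
\]
The last exponent is at most $\delta\langle z,Y_{t_*}-z\rangle+2T\delta^2|z|^2/c_0$. For nodes $t$, define
\[
 V_t=C\theta^{\gamma J-d/2}e^{(-\delta+c_3\delta^2)|z|^2}\,(\cN_t/\cN_0)^q\max_{t'\le t}e^{\delta\langle z,Y_{t'}-Y_0\rangle},
\]
where the maximum is over nodes. Append a last step with normal vector $\chi$, in which $V$ is multiplied by $(1+|\chi|)^q$. For suitable $C$ and $c_3$, the final value dominates $G=\cH(z)^\pm$, and $V_0$ does not depend on the marks.

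We check the assumptions of Lemma~\ref{Lem:Rec}. The number of steps is at most $C\theta^{-a'}$. Over one step, $|Y_{t'}-Y_t|\le C(h+\sqrt h|\zeta|)$ with $C$ independent of $k$, and $hN'^2$ is bounded. Together with Lemma~\ref{Lem:Env}(i) and Young's inequality, this bounds the one-step ratio by $Ce^{c_3\delta^2|z|^2}e^{|\zeta|^2/(4N'^2)}$, after enlarging $c_3$. Doob's inequality for the exponential martingale gives
\[
 \E\Big[\max_{t'\ge t}e^{4\delta\langle z,Y_{t'}-Y_t\rangle}\,\Big|\,\cF_t\Big]\le Ce^{c_3\delta^2|z|^2}.
\]
By Lemma~\ref{Lem:Env}(ii) and the Cauchy--Schwarz inequality, both assumptions hold with $\Lambda=C\theta^{-a'-1}e^{c_3\delta^2|z|^2}$. We set $\sB_{\rm ch}=2\Lambda V_0$. Averaging over the marks gives the required coins.

It remains to bound the cost of a pass. Let $\hat I_l=I_l+I_l'$. There are at most $C\theta^{-a'}$ steps and boundedly many derivatives. The schemes only evaluate functionals whose arguments have at most $N'$ coefficients. The $l$-th defect needs at most $C(N'+\hat I_l)$ evaluations, and their arguments have at most $C(N'+\sum_{l'<l}\hat I_{l'})$ coefficients. So a pass, including the drawing of the marks, costs at most
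\[
 C\theta^{-c_4}\Big(1+\sum_l\hat I_l+\sum_{l'<l}\hat I_{l'}\hat I_l\Big).
\]
By (A1), $\E[I_l|s_l]=\sum_ie^{-\lambda_is_l/2}\le Cs_l^{-1/\rho_A}$. By \eqref{gamma}, $\E[s_l^{-\vartheta/\rho_A}1_{\{0<s_l<T\}}\,|\,t_{l+1}]\le C\theta^{-1}$. Hence the $\vartheta$-th power of the above cost has mean at most $C\theta^{-c_4-2}$.

Thus $K_{\rm ch}\le C\Lambda^6\theta^{-c_4-2}$, and $\sB_{\rm ch}(1+K_{\rm ch})\le C\theta^{\gamma J-c_1}e^{(-\delta+8c_3\delta^2)|z|^2}$ for some $c_1$. Taking $\delta=1/(16c_3)$ completes the proof.
\end{proof}

\subsection{Positivity and the Main Theorems}

The base chain without defects has $\cH(z)=\varphi(z)$. Its mean $f_n(z)=\E[\varphi(z)]$ is the density of $\Pi Z_T$ for scheme \eqref{ref}. We bound it from below by the standard device of a bridge drift.

\begin{lma}\label{Lem:Low}
There is $c_5$ such that $f_n(z)\ge c\,\theta^{c_5}e^{-c_5|z|^2}$ whenever $\theta|z|^2\le1$.
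\end{lma}

\begin{proof}
On $[0,T-\theta]$, the process $Y_t=\Pi S_{T-t}Z_t$ satisfies $\mathrm dY=\mathsf b\dd t+\Sigma\dd\mathbf W$, where $\mathbf W=(W^j)_{j\le N_n}$. The coefficients $\mathsf b$ and $\Sigma$ are bounded, and $\Sigma\Sigma^*$ is uniformly positive definite. No constant in this proof depends on $k$. Let $\tilde\Prob$ be the measure under which $\mathbf W$ has the drift
\[
 u_t=\Sigma_t^*(\Sigma_t\Sigma_t^*)^{-1}\,\frac{z-Y_t}{T-t}.
\]
Since $\sup_t|Y_t|$ has Gaussian tails, Novikov's condition holds on short intervals, and Girsanov's theorem applies. Under $\tilde\Prob$,
\[
 \mathrm d\,\frac{Y_t-z}{T-t}=\frac{\mathsf b\dd t+\Sigma\dd\tilde{\mathbf W}}{T-t},
 \qquad\text{so that}\qquad
 \tilde\E\,\frac{|Y_t-z|^2}{(T-t)^2}\le C\Big(1+|z|^2+\frac1{T-t}\Big).
\]
The relative entropy of $\tilde\Prob$ with respect to $\Prob$ is therefore
\[
 \mathrm{Ent}=\tfrac12\tilde\E\int_0^{T-\theta}|u_t|^2\dd t\le C\big(1+|z|^2+\log(T/\theta)\big).
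\]
Since $\theta|z|^2\le1$, the event $\Omega_0=\{|Y_{T-\theta}-z|\le C\sqrt\theta\}$ has $\tilde\Prob(\Omega_0)\ge\frac12$ for large $C$. The entropy inequality $\tilde\Prob(\Omega_0)\log(1/\Prob(\Omega_0))\le\mathrm{Ent}+\log2$ bounds $\Prob(\Omega_0)$ from below as required. On $\Omega_0$ we have $\varphi(z)\ge c\,\theta^{-d/2}\geq c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Coin}]
Let $\eta=c_2/(2c_1\log2)$, $n=n(z)$ and $\theta=\theta_n$. Then
\begin{equation}\label{thetaz}
 \tfrac12\theta_{n_0}e^{-c_2|z|^2/(2c_1)}\le\theta\le\theta_{n_0}e^{-c_2|z|^2/(2c_1)} .
\end{equation}
For large $n_0$, this implies $\theta|z|^2\le1$ for all $z$. Lemma~\ref{Lem:Low} then gives $f_n(z)\ge c\,\theta^{c_6}$, where $c_6=c_5(1+2c_1/c_2)$. Neither $c_6$ nor $c_1$ depends on $k$, so we can fix $k$ with $\gamma k\ge c_1+c_6+1$.

By Lemma~\ref{Lem:Chain}, the sum of $\E|\cH(z)|$ over all correction chains of levels $n'\ge n$ is at most $C\theta^{c_6+1}\le C\theta f_n(z)$. In a base chain with $J\ge1$, the unperturbed path is scheme \eqref{ref}, whatever the marks are. So $\varphi(z)$ has conditional mean $f_n(z)$ given the marks. By \eqref{Hbound}, H\"older's inequality and Lemma~\ref{Lem:Env}(ii),
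\[
 \E|\cH(z)|\le C\theta^{3\gamma/4}\big(\theta^{d/2}f_n(z)\big)^{-1/p}f_n(z)\le C\theta^{\gamma/2}f_n(z),
\]
provided that $p\ge4(c_6+d/2)/\gamma$. The constants do not depend on $n_0$. For large $n_0$, we therefore have
\[
 f^-(z)\le\tfrac12f_n(z)\le\tfrac12f^+(z)\qquad\text{for all }z.
\]

Let $\sB(z)$ be the sum of $\sB_{\rm ch}$ over all chains that make up $f^\pm(z)$. This consists of finitely many terms and finitely many convergent geometric series. Choose a chain with probability $\sB_{\rm ch}/\sB(z)$ and flip its coin from Lemma~\ref{Lem:Chain}. The result is an $f^\pm(z)/\sB(z)$-coin. Lemma~\ref{Lem:Sub} now gives the coin that we need. Let $K(z)$ be its mean $\vartheta$-cost. By Lemma~\ref{Lem:Chain} and \eqref{thetaz},
\begin{equation}\label{BK}
 \sB(z)(1+K(z))\le C\theta^{-c_1}e^{-c_2|z|^2}\le C_*e^{-c_*|z|^2},\qquad c_*=c_2/2,
\end{equation}
where $C_*$ may depend on $n_0$.
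\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Exact} and~\ref{Thm:Cost}]
The function $n(z)$ takes countably many values. So Theorem~\ref{Thm:Density} gives $f^+-f^-=f$ almost everywhere. Let $c$ be the normalizing constant of the proposal density. One round of the algorithm returns a point in $\mathrm dz$ with probability $(c/C_*)f(z)\dd z$. Hence the number of rounds is geometric with mean $C_*/c$, and the output has density $f$.

By \eqref{BK}, the mean $\vartheta$-cost of a round is at most $C+(c/C_*)\int\sB(z)K(z)\dd z<\infty$. Wald's identity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Let $\psi(x)=x/(1+x)$, $\xi=0$ and $F(v)=\psi(\|(1-\Pi)v\|^2)\,e_1$. Let $b_j=\kappa_je_j$ for $1\le j\le d$ and $b_j=0$ for $j>d+1$. Equation $0$ has $b_{d+1}=0$. For $i>d$, equation $i$ has $b_{d+1}=\kappa_{d+1}\lambda_i^{-\beta}e_i$. All these equations satisfy (A1)--(A4) with common data.

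For equation $0$, the coordinate $\langle X_T,e_1\rangle_H$ is a non-degenerate centred Gaussian variable $\mathsf g$. For equation $i$, it equals $\mathsf g+\mathsf s_i$, where
\[
 \mathsf s_i=\int_0^Te^{-\lambda_1(T-t)}\psi(O_t^2)\dd t,\qquad \mathrm dO_t=-\lambda_iO_t\dd t+\kappa_{d+1}\dd W_t^{d+1},\quad O_0=0 .
\]
The shift $\mathsf s_i\in[0,T]$ is independent of $\mathsf g$. The variance of $O_t$ is of order $1/\lambda_i$ for $t\ge T/2$, so $\E[\mathsf s_i]\ge c/\lambda_i$. Therefore
\[
 \Prob(\mathsf g+\mathsf s_i>0)-\Prob(\mathsf g>0)\ge c/\lambda_i .
\]

Consider an algorithm with total variation error at most $\varepsilon\ge0$ on the whole family. Run it on equations $0$ and $i$ with the same random numbers. The two runs coincide unless the run on equation $0$ evaluates a functional \eqref{oracle} with $j=d+1$ and basis vector $e_i$. This event must therefore have probability at least $c/\lambda_i-2\varepsilon$.

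In the run on equation $0$, let $\mathsf Q$ be the total number of evaluations. Let $\mathsf Q_\ell$ be the number of indices $i\in(2^\ell,2^{\ell+1}]$ for which the above event occurs. For large $\ell$,
\[
 \E[\mathsf Q_\ell]\ge2^\ell\big(c\,2^{-\ell\rho_A}-2\varepsilon\big).
\]
For (b), choose $\ell$ maximal with $c\,2^{-\ell\rho_A}\ge4\varepsilon$. Then $\E[\mathsf Q]\ge c\,\varepsilon^{1-1/\rho_A}$.

For (a), let $\varepsilon=0$ and $\vartheta\in[\rho_A,1]$. Since $\mathsf Q_\ell\le2^\ell$, we have $\E[\mathsf Q_\ell^\vartheta]\ge2^{\ell(\vartheta-1)}\E[\mathsf Q_\ell]\ge c$ for all large $\ell$. If $\E[\mathsf Q^\vartheta]$ were finite, then $\mathsf Q_\ell\to0$ almost surely, and dominated convergence would give $\E[\mathsf Q_\ell^\vartheta]\to0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AB} A.~Alfonsi and V.~Bally. A generic construction for high order approximation schemes of semigroups using random grids. \emph{Numer. Math.}, 148, 2021.
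\bibitem{AGK} L.~Anzeletti, M.~Gerencs\'er and H.~Kremp. Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise. arXiv:2608.28727, 2026.
\bibitem{BK} V.~Bally and A.~Kohatsu-Higa. A probabilistic interpretation of the parametrix method. \emph{Ann. Appl. Probab.}, 25, 2015.
\bibitem{BR} A.~Beskos and G.~O. Roberts. Exact simulation of diffusions. \emph{Ann. Appl. Probab.}, 15, 2005.
\bibitem{BJL} J.~Blanchet, J.~Jin and H.~Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330, 2026.
\bibitem{BZ} J.~Blanchet and F.~Zhang. Exact simulation for multivariate It\^o diffusions. \emph{Adv. Appl. Probab.}, 52, 2020.
\bibitem{DPZ} G.~Da Prato and J.~Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, second edition, 2014.
\bibitem{DG} A.~M. Davie and J.~G. Gaines. Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations. \emph{Math. Comp.}, 70, 2001.
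\bibitem{GLR} F.~B. Gon\c{c}alves, K.~{\L}atuszy\'nski and G.~O. Roberts. Barker's algorithm for Bayesian inference with intractable likelihoods. \emph{Braz. J. Probab. Stat.}, 31, 2017.
\bibitem{vHR} C.~von Hallern and A.~R\"o\ss ler. A derivative-free Milstein type approximation method for SPDEs covering the non-commutative noise case. arXiv:2006.08275, 2020.
\bibitem{HTT} P.~Henry-Labord\`ere, X.~Tan and N.~Touzi. Unbiased simulation of stochastic differential equations. \emph{Ann. Appl. Probab.}, 27, 2017.
\bibitem{Huber} M.~Huber. Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.}, 25, 2016.
\bibitem{JR} A.~Jentzen and M.~R\"ockner. A Milstein scheme for SPDEs. \emph{Found. Comput. Math.}, 15, 2015.
\bibitem{KR} F.~Kastner and A.~R\"o\ss ler. An analysis of approximation algorithms for iterated stochastic integrals and a Julia and MATLAB simulation toolbox. arXiv:2201.08424, 2022.
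\bibitem{LR18} C.~Leonhard and A.~R\"o\ss ler. Enhancing the order of the Milstein scheme for stochastic partial differential equations with commutative noise. \emph{SIAM J. Numer. Anal.}, 56, 2018.
\bibitem{LR19} C.~Leonhard and A.~R\"o\ss ler. Iterated stochastic integrals in infinite dimensions: approximation and error estimates. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 7, 2019.
\bibitem{MGR} T.~M\"uller-Gronbach and K.~Ritter. Lower bounds and nonuniform time discretization for approximation of stochastic heat equations. \emph{Found. Comput. Math.}, 7, 2007.
\bibitem{NP} \c{S}.~Nacu and Y.~Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, 15, 2005.
\bibitem{RG} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.}, 63, 2015.
\bibitem{Wik} M.~Wiktorsson. Joint characteristic function and simultaneous simulation of iterated It\^o integrals for multiple independent Brownian motions. \emph{Ann. Appl. Probab.}, 11, 2001.
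\end{thebibliography}

\end{document}
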